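\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\ac}{ac}

\title{Asymptotic link invariants without flow boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of Baader's theorem that linear saddle invariants have a quadratic growth rate on the orbits of an ergodic volume-preserving vector field, proportional to that of the signature. The proof cuts an orbit along a cubic lattice and pulls the cubes apart. It uses no flow boxes and no Morse condition, and it identifies the growth rate with a multiple of the helicity. For smooth vector fields the limit is taken outside a set of times of density zero. We show by an example that the theorem is false without this proviso.
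\end{abstract}

\maketitle

\section{Introduction}

A long piece of a flow line in $\R^3$, closed up by a straight segment, is usually a complicated knot, and one may ask how its invariants grow with time. For linking numbers of two such knots the answer goes back to Arnold: the average growth rate is the helicity of the vector field (\cite{AKh}, \cite{V}). Gambaudo and Ghys treated the signature~\cite{GG}, and Baader extended their result to the following class of invariants~\cite{B}.

\begin{definition} A real-valued invariant $\tau$ of oriented links is a \emph{linear saddle invariant} if
\begin{enumerate}
\item[i)] $\tau(L_1 \sqcup L_2)=\tau(L_1)+\tau(L_2)$ for all split unions,
\item[ii)] a saddle point move, that is, an oriented band surgery, changes $\tau$ by at most a fixed constant $C_\tau>0$.
\end{enumerate}
\end{definition}

Let $G \subset \R^3$ be a compact domain with smooth boundary and $\mu$ its volume form, scaled to total mass one. Let $X$ be a smooth vector field on $G$, tangent to $\partial G$ and with finitely many zeros, whose flow $\phi^t$ preserves $\mu$ and is ergodic. Its \emph{helicity} is
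$$H(X)=\frac{1}{4\pi}\iint_{G\times G}\frac{\det(X(p),X(q),p-q)}{|p-q|^3}\,d\mu(p)\,d\mu(q).$$
We write $K(T,x)$ for the arc $\phi^{[0,T]}(x)$ closed up by the segment from $\phi^T(x)$ to $x$. As in~\cite{B}, invariants are evaluated at those $T$ for which this curve is a knot. Let $\kappa(T,x)\in[0,\infty]$ be the number of crossings between the segment and the arc, averaged over all directions of projection. A set $E\subset(0,\infty)$ has \emph{density zero} if $E\cap(0,T)$ has measure $o(T)$.

\begin{theorem} For every linear saddle invariant $\tau$ there is a number $\bar\tau$, independent of $X$, such that for almost all $x\in G$, as $T\to\infty$,
\begin{equation}
|\tau(K(T,x))-\bar\tau H(X)T^2|\leq 2C_\tau\,\kappa(T,x)+o(T^2).
\label{main}
\end{equation}
Moreover, $\kappa(T,x)=o(T^2)$ outside a set of times $E_x$ of density zero. Hence the limit
$$\tau(X,x):=\lim_{T\to\infty,\ T\notin E_x}\frac{1}{T^2}\tau(K(T,x))$$
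exists and equals $\bar\tau H(X)$. If $X$ is real-analytic near $G$, one can take $E_x=\emptyset$.
\end{theorem}

The basic example is the signature $\sigma$, which we take to be positive on positive torus links. It determines all the other limits.

\begin{theorem} Every linear saddle invariant $\tau$ satisfies $\tau(X,x)=2\bar\tau\,\sigma(X,x)$ for almost all $x\in G$.
\end{theorem}

These are Theorems~1 and~2 of~\cite{B}, with two differences. We do not require the zeros of $X$ to be of Morse type. On the other hand, the limit in~\cite{B} is written without an exceptional set, the crossings on the closing segment being counted as negligible for all large $T$. That literal statement is false, even if a null set of times is ignored.

\begin{theorem} There is a vector field $X$ as above, without zeros, on a solid torus, with the following property. For every $x$ in a set of positive volume there are $c>0$ and unit intervals $I_n\to\infty$ such that, for all but countably many $T\in\bigcup I_n$, the curve $K(T,x)$ is a knot with $|\sigma(K(T,x))|\geq cT^3$.
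\end{theorem}

The difficulty with closing segments is well known, and we claim no novelty for weakening the mode of convergence. Vogel does so for linking numbers~\cite{V}, and to our recollection the limit in~\cite{GG} is an `essential' one.

The proof in~\cite{B} rests on the main construction of~\cite{GG}, summarized in~\cite[Section~2]{BM}: a countable cover by flow boxes, a projection adapted to it, and a bound on the crossings not accounted for by finitely many boxes. We use none of this. Instead we pull apart the cubes of a lattice of mesh $\delta$, so that the knot runs along a fixed finite graph. Each of the $O(\delta^{-3})$ cubes contains $O(\delta^2T)$ strands with $O(\delta^4T^2)$ crossings among them, which makes only $O(\delta T^2)$ in total. All other crossings lie in rectangular grids, whose sizes are given by the fluxes of $X$ through the faces. The device is in the spirit of the deformation theorem of Federer and Fleming~\cite{FF}.

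Section~2 evaluates $\tau$ on grids. This part of the argument is Baader's, and we reprove it. Section~3 contains the bounds on crossing numbers, which are close to those of Comte and Yomdin~\cite{CY}. Theorems~1 and~2 are proved in Section~4. Section~5 contains the example of Theorem~3 and is not used elsewhere.

\section{Linear saddle invariants of diagrams with grids}

We rescale $\tau$ so that $C_\tau=1$. One saddle point move turns the unknot $O$ into $O\sqcup O$, so $|\tau(O)|\leq 1$.

An $a\times b$ \emph{grid} in a diagram is a disc in which $a$ parallel, equally oriented strands pass over $b$ parallel, equally oriented strands. Its crossings share a sign $\epsilon$. A grid is a braid on $a+b$ strands, whose closure we call $K^\epsilon(a,b)$.

\begin{lemma} There is a number $\bar\tau$ with the following property. Suppose that a link $L$ with $\#L$ components has a diagram with disjoint grids of sizes $a_i\times b_i$ and signs $\epsilon_i$, and with $k$ further crossings. Put $s=\sum(a_i+b_i)$. Then
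$$\Big|\tau(L)-\bar\tau\sum\epsilon_ia_ib_i\Big|\leq \#L+2k+11s.$$
\end{lemma}

\begin{proof} Along the boundary of an $a\times b$ grid, join an incoming strand to a neighbouring outgoing one by a saddle point move. Doing this $a+b$ times splits off $K^\epsilon(a,b)$ and creates no crossing. Each of the $k$ further crossings can be smoothed by one move. So $s+k$ moves lead to the split union of the links $K^{\epsilon_i}(a_i,b_i)$ and a trivial link with at most $\#L+s+k$ components. Hence
\begin{equation}
\Big|\tau(L)-\sum\tau(K^{\epsilon_i}(a_i,b_i))\Big|\leq\#L+2k+2s.
\label{split}
\end{equation}

Put $f(a,b)=\tau(K^+(a,b))/ab$. An $ac\times bd$ grid consists of $cd$ grids of size $a\times b$, so (\ref{split}) gives $|f(ac,bd)-f(a,b)|\leq 3/a+3/b$. Exchanging the roles of $(a,b)$ and $(c,d)$, we get
$$|f(a,b)-f(c,d)|\leq 3/a+3/b+3/c+3/d.$$
Thus $f(c,d)$ has a limit $\bar\tau$ as $c,d\to\infty$, and $|\tau(K^+(a,b))-\bar\tau ab|\leq 3(a+b)$.

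A grid followed by its inverse braid closes up to a trivial link with $a+b$ components, so (\ref{split}) also gives $|\tau(K^+(a,b))+\tau(K^-(a,b))|\leq 6(a+b)$. Therefore $|\tau(K^\epsilon(a,b))-\epsilon\bar\tau ab|\leq 9(a+b)$ for both signs. Insert this into (\ref{split}).
\end{proof}

\section{Average crossing numbers}

For two piecewise smooth curves $A$, $B$, count how often $B$ passes over $A$ when seen from the direction $v\in S^2$. By the area formula for $(p,q)\mapsto (p-q)/|p-q|$, the average over $v$ is
\begin{equation}
\ac(A,B)=\frac1{4\pi}\int_{p\in B}\int_{q\in A}\frac{|\det(\dot p,\dot q,p-q)|}{|p-q|^3},
\label{gauss}
\end{equation}
as in~\cite{FH}. Without the absolute value, one obtains the average of the signed count.

The \emph{visual length} of $A$ from a point $p$ is the length of the spherical curve $u=(q-p)/|q-p|$, $q\in A$, that is,
$$V_p(A)=\int_{q\in A}\frac{|\dot q\times(q-p)|}{|q-p|^2}.$$
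Let $\lambda$ be a Lipschitz constant for $X$. Part (a) below is classical (compare~\cite{EWW}), and bounds of type (b) appear in~\cite{CY}.

\begin{lemma}
\emph{(a)} A smooth embedded arc of total curvature $k$ has visual length at most $2\pi+k$ from every point. A piece of flow line of duration $t$ has $k\leq\lambda t$.

\emph{(b)} If $A$ consists of pieces of flow lines of total duration $t$, then $4\pi\ac(A,A)\leq\lambda t\sup_p V_p(A)$.

\emph{(c)} If a curve $A$ lies in a half-space and $B$ is an outward normal ray starting on the boundary plane, then $4\pi\ac(A,B)\leq\sup_pV_p(A)$.
\end{lemma}

\begin{proof} (a) Let $w$ be the unit tangent and $\theta\in[0,\pi]$ the angle between $u$ and $w$. The velocity $\dot u$ is a positive multiple of $w-u\cos\theta$, so $u$ moves straight towards $w$ on the sphere. Hence $\dot\theta\leq|\dot w|-|\dot u|$ almost everywhere, and $\int|\dot u|\leq\pi+\int|\dot w|$ on any arc that misses $p$. Removing $p$ leaves at most two such arcs. On a flow line, $|\dot w|\leq|\ddot q|/|\dot q|\leq\lambda$.

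(b) In (\ref{gauss}) we may replace $\dot p=X(p)$ by $X(p)-X(q)$. The numerator is then at most $\lambda|p-q|\,|\dot q\times(q-p)|$, so the inner integral is at most $\lambda V_p(A)$.

(c) Write $p=p_0+r\nu$, where $\nu$ is the unit normal and $r\geq0$. The numerator in (\ref{gauss}) is at most $|\dot q\times(q-p_0)|$, and $|p-q|^2\geq|q-p_0|^2+r^2$. Now use $\int_0^\infty(d^2+r^2)^{-3/2}\,dr=d^{-2}$.
\end{proof}

The next lemma disposes of the closing segment.

\begin{lemma} For almost all $x$ there is a set $E_x$ of density zero outside which $\kappa(T,x)=O(T^{3/2})$. If $X$ is real-analytic near $G$, then $\kappa(T,x)=O(T)$ without exception.
\end{lemma}

\begin{proof} For $y\neq x$ let $\Pi$ be the orthogonal projection with kernel $\R(y-x)$, and put
$$\beta(x,y)=\min_{p\in G}\big(|\Pi(p-x)|+|\Pi X(p)|\big).$$
This continuous function vanishes only if $(x,y)=(p+aw,p+bw)$ with $a,b\in\R$, where either $w=X(p)$, or $p$ is a zero of $X$ and $w\in S^2$. Such pairs depend on at most five parameters, so they form a null set. Thus, for almost all $x$, the volume of the closed set $\{x\}\cup\{y\in G:\beta(x,y)\leq r\}$ tends to $0$ with $r$. By Birkhoff's theorem almost every orbit is equidistributed, so this volume bounds the upper density of the times spent in the set. It follows that
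$$E_x=\{T:\beta(x,\phi^T(x))\leq T^{-1/2}\}$$
has density zero.

Let $T\notin E_x$, $y=\phi^T(x)$ and $\beta=\beta(x,y)$. Consider the plane curve $z(t)=\Pi(\phi^t(x)-x)$, $0\leq t\leq T$. Integrating (\ref{gauss}) over the whole line through $x$ and $y$ gives $\kappa(T,x)\leq V_0(z)/\pi$. We have $|z|+|\dot z|\geq\beta$ and $|\dot z|,|\ddot z|\leq M$, where $M$ depends only on $X$. So on a time interval of length $\beta/4M$, either $|z|\geq\beta/4$ throughout, or $|\dot z|\geq\beta/4$ throughout. In the first case the visual length from $0$ is at most $1$. In the second case the arc has total curvature at most $1$, hence is embedded, and Lemma~2(a) gives the bound $2\pi+1$. Altogether $\kappa(T,x)\leq3(1+4MT^{3/2})$.

For the last assertion we use Gabrielov's finiteness theorem~\cite{Ga}: if $F$ is real-analytic near $[0,1]\times Z$, with $Z\subset\R^n$ compact, then the number of isolated zeros of $F(\cdot,\zeta)$ in $[0,1]$ is bounded independently of $\zeta\in Z$. It shows that a piece of flow line of duration one meets any plane transversally a bounded number of times. So the closing segment carries $O(T)$ crossings in every regular projection.
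\end{proof}

\section{Proofs of Theorems~1 and~2}

In view of Lemma~3, Theorem~1 reduces to (\ref{main}). Fix $\delta\in\{1,\frac12,\frac13,\dots\}$ and consider the $O(\delta^{-3})$ closed cubes $Q$ of the lattice $\delta\Z^3$ that meet the convex hull of $G$. For each face $F$ shared by two of them, let $e_F$ be the segment joining their centres, oriented like the corresponding coordinate axis. The edges $e_F$ form a finite graph $\Gamma$.

\subsection*{Counting strands}
Let $t_Q$ be the time that the arc $\phi^{[0,T]}(x)$ spends in $Q$. Let $n_F$ and $m_F$ be its geometric and algebraic intersection numbers with $F$. We claim that for almost all $x$ the orbit is not periodic, misses the edges of the cubes, is transverse to the faces, and satisfies
\begin{equation}
\frac{t_Q}{T}\to\mu(Q\cap G),\qquad \frac{n_F}{T}\to\int_{F\cap G}|i_X\mu|,\qquad \frac{m_F}{T}\to\Phi_F:=\int_{F\cap G}i_X\mu.
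\label{birkhoff}
\end{equation}
Indeed, the map $(t,p)\mapsto\phi^{-t}(p)$ on $\R\times(F\cap G)$ pulls $\mu$ back to $\pm dt\wedge i_X\mu$. By the area formula, the orbits tangent to $F$ or meeting $\partial F$ fill a null set. By the same formula, the number $N^\pm(y)$ of positive, resp.\ negative, passages of $\phi^{[0,1)}(y)$ through $F$ has mean $\int_{F\cap G}(i_X\mu)^\pm$. The number of such passages of $\phi^{[0,T]}(x)$ lies between $\int_0^{T-1}N^\pm(\phi^t(x))\,dt$ and $N^\pm(x)+\int_0^TN^\pm(\phi^t(x))\,dt$. The claim now follows from Birkhoff's theorem.

Fix such an $x$, and a time $T$ for which $K=K(T,x)$ is a knot. We may assume $\kappa(T,x)<\infty$. After a tiny translation of the lattice, the closing segment also misses the edges and is transverse to the faces, with its ends inside cubes. From now on $n_F$ and $m_F$ refer to all of $K$. This changes the counts by bounded amounts, so (\ref{birkhoff}) still holds.

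\subsection*{Pulling the cubes apart}
Translate each cube $Q$, together with the tangle $K\cap Q$, by $R$ times the position vector of its centre. A gap opens at every face $F$. Bridge it by $n_F$ segments parallel to $e_F$, joining the two copies of each point of $K\cap F$. As $R$ increases from $0$, the knot moves by an isotopy. After rescaling by $1/(1+R)$, the cubes shrink to the vertices of $\Gamma$ and the bundles of segments converge to its edges.

Let $S_Q$ be the tangle $K\cap Q$ with an outward normal ray attached at each of its $n_Q=\sum_{F\subset Q}n_F$ ends. Project along a generic direction $v$, and let $k_Q(v)$ be the number of crossings of $S_Q$. Let $\epsilon_{FF'}(v)$ be the sign of the crossing if $e_F$ passes over $e_{F'}$, and $0$ otherwise. Choose small disjoint discs around the projected vertices of $\Gamma$. For large $R$, the diagram of our knot has at most $k_Q(v)$ crossings in the disc belonging to $Q$. Outside the discs it consists of bundles of parallel strands following the diagram of $\Gamma$.

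If two neighbouring strands of a bundle are oppositely oriented, join them by a saddle point move and retract the two resulting tongues into the discs at the ends of the bundle. This creates no crossing. After at most $\sum n_F$ moves, the bundle along $e_F$ consists of $|m_F|$ equally oriented strands, and the link has at most $1+\sum n_F$ components. Each crossing of $e_F$ over $e_{F'}$ now carries an $|m_F|\times|m_{F'}|$ grid. Lemma~1 gives
\begin{equation}
\Big|\tau(K)-\bar\tau\sum_{F,F'}\epsilon_{FF'}(v)\,m_Fm_{F'}\Big|\leq2\sum_Qk_Q(v)+C_\delta\Big(1+\sum_Fn_F\Big),
\label{diagram}
\end{equation}
where $C_\delta$ depends only on the number of edges of $\Gamma$.

\subsection*{Averaging over projections}
The tangle $K\cap Q$ consists of at most $n_Q+2$ smooth arcs. By Lemma~2(a), its visual length from any point is at most
$$W_Q=2\pi(n_Q+2)+\lambda t_Q.$$
On average over $v$, the curve $S_Q$ has at most $\lambda t_QW_Q/4\pi$ crossings among pieces of flow line, by Lemma~2(b). It has at most $n_QW_Q/2\pi$ crossings between the rays and $K\cap Q$, by Lemma~2(c), and at most $n_Q^2/2$ among the rays. These three numbers add up to at most $W_Q^2$. The remaining crossings are between the closing segment and the flow line, and all cubes together contain at most $\kappa(T,x)$ of them on average.

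By (\ref{birkhoff}), $\lim W_Q/T=O(\delta^2)$, uniformly in $Q$. Hence $\lim\sum W_Q^2/T^2=O(\delta)$. Let $a_{FF'}$ be the average of $\epsilon_{FF'}(v)$, and put $H_\delta=\sum a_{FF'}\Phi_F\Phi_{F'}$. Averaging (\ref{diagram}) over $v$ and using (\ref{birkhoff}) again, we obtain
\begin{equation}
|\tau(K(T,x))-\bar\tau H_\delta T^2|\leq2\kappa(T,x)+C\delta T^2+o(T^2)
\label{fixed}
\end{equation}
as $T\to\infty$, where $C$ does not depend on $\delta$.

It remains to observe that $H_\delta\to H(X)$ as $\delta\to0$. The number $a_{FF'}$ is the integral (\ref{gauss}) over $e_F\times e_{F'}$, without the absolute value. It vanishes if the two edges meet, and is $O(\delta^2/d^2)$ if they are at distance $d>0$. Since $\Phi_F=O(\delta^2)$, the pairs with $d\leq r$ contribute $O(r)$ to $H_\delta$, uniformly in $\delta$. The other pairs form a Riemann sum for the part $|p-q|>r$ of the integral $H(X)$. Letting $r\to0$ proves the observation. Almost every $x$ satisfies (\ref{fixed}) for all our countably many $\delta$, so (\ref{main}) follows. This proves Theorem~1.

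The link $K^+(n,n)$ consists of $n$ parallel copies of an unknot with framing one, so it is the torus link $T(n,n)$. As $\sigma(T(n,n))/n^2\to\frac12$ by~\cite{GLM}, we have $\bar\sigma=\frac12$. Hence $\sigma(X,x)=H(X)/2$, and Theorem~2 follows. \qed

\section{Exceptional times}

We now prove Theorem~3. A smooth flow line can spiral infinitely often around a straight line (compare~\cite[Example~3.3]{CY}). We combine this with extremely close returns.

\subsection*{The return map}
Let $D\subset\C$ be the closed unit disc. In the group of its area-preserving diffeomorphisms, let $\mathcal A$ be the $C^\infty$-closure of the set of conjugates of rotations. Anosov and Katok proved that the ergodic maps contain a dense $G_\delta$ subset of the Baire space $\mathcal A$~\cite{AK}. For $P\in\mathcal A$, $z\in D$ and $N\geq2$, put
$$z_j=P^j(z),\qquad \eta=z_N-z,\qquad \rho=\min_{0<j<N}|z_j-z|\leq 2,$$
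and consider the condition
\begin{equation}
|\eta|<(\rho/3)^{N^3}.
\label{return}
\end{equation}
For $n\geq 2$, let $U_n$ be the set of $P$ for which, for some $N\geq n$, this holds on a compact set whose complement in $D$ has area less than $2^{-n}$. The set $U_n$ is open. It is dense, since it contains all conjugates of rotations of finite order at least $n$. Choose an ergodic $P\in\bigcap U_n$. By the Borel--Cantelli lemma, almost every $z$ is non-periodic and satisfies (\ref{return}) for infinitely many $N$.

\subsection*{The vector field}
For large $\ell$, embed $G_0=(\R/\ell\Z)\times D$ in $\R^3=\R\times\C$ as an unknotted solid torus, preserving volume, so that it meets $[-3,3]\times2D$ exactly in the identically embedded cylinder $[-3,3]\times D$. Like every area- and orientation-preserving diffeomorphism of $D$, the map $P$ is isotopic to the identity through such maps. It is therefore the return map of a volume-preserving field $X_0=\partial_s+Y_s$ on $G_0$, where $Y_s$ is tangent to the discs and vanishes for $|s|\leq3$. This field is ergodic and has no zeros. Put
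$$f(s)=\exp\frac{-1+is}{1-s^2}\quad\text{for }|s|<1,\qquad f(s)=0\quad\text{otherwise}.$$
The argument $s/(1-s^2)$ of $f$ has derivative at least $1$, and its absolute value differs from $\log(1/|f|)$ by at most $1$. Let $(G,X)$ be the image of $(G_0,X_0)$ under the volume-preserving shear $(s,w)\mapsto(s,w+f(s))$ of $\R^3$.

\subsection*{The knots}
Take $z$ as above and a large $N$ satisfying (\ref{return}); note that $|\eta|/\rho$ is then very small. Let $x=(a,z)$ with $-3<a<-2$, and $T=N\ell+b-a$ with $2<b<3$. After undoing the shear, $K(T,x)$ consists of a flow line of $X_0$, which runs through the cylinder along the straight strands $w=z_0,\dots,z_N$, and of the closing curve
$$w=g(s)-f(s),\qquad g(s)=z+\frac{s-a}{b-a}\,\eta,\qquad a\leq s\leq b.$$
An interior point of this curve can lie on the strand $z_j$ only if $|s|<1$ and $f(s)+z_j-z\in\R\eta$. By analyticity there are countably many such $s$, and each excludes at most one $b$. For all other $b$ we have a knot.

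For $|s|\leq1$, the distance $|g(s)-z_j|$ lies between $|\eta|/5$ and $|\eta|$ if $j\in\{0,N\}$, and exceeds $\rho/2$ otherwise. Keeping the argument of $f$ fixed, decrease its modulus to $2|\eta|$ on the interval $J=\{|f|\geq2|\eta|\}$ and to $0$ elsewhere, interpolating generically just beyond the ends of $J$. The closing curve passes through the strand $z_j$ only where $\arg f\equiv\arg(g-z_j)$ modulo $2\pi$, and the right-hand side has derivative less than $\frac12$ in absolute value. For $j\in\{0,N\}$ a passage also requires $|\eta|/5\leq|f|\leq2|\eta|$, which leaves $O(1)$ solutions. For the other $j$ it requires $|f|\geq\rho/2$, which leaves $O(\log(3/\rho))$ solutions. So the deformation involves $O(N\log(3/\rho))$ crossing changes, each of which alters $\sigma$ by at most $2$.

The new knot meets the tube $[-3,3]\times\{|w-z|\leq\rho/2\}$ in a single arc, which enters along $z_N$, runs back along the closing curve, and leaves along $z_0$. It is therefore a connected sum $K'\#K''$, where $K''$ is tied inside the tube.

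The knot $K'$ is a closed braid on $N$ strands. As $Y_s$ is Lipschitz, the vector between any two strands turns through a bounded total angle. Averaging over directions in $\C$, we find a diagram with $O(N^2)$ crossings, so $\sigma(K')=O(N^2)$.

In $K''$, the closing curve circles both strands $z_0$ and $z_N$ over $J$, through the angle $2\log(1/|\eta|)+O(1)$. Rotate each cross-section about $g(s)$ to undo this turning. The two equally oriented strands then form a braid with $k=\frac2\pi\log(1/|\eta|)+O(1)$ half twists, and the closing curve runs back beside them. Hence $K''$ is the torus knot $T(2,\pm k)$, and $|\sigma(K'')|=k-1$. By (\ref{return}),
$$|\sigma(K(T,x))|\geq\frac2\pi N^3\log\frac3\rho-O\Big(N\log\frac3\rho+N^2\Big).$$
Since $\rho\leq2$ and $T\leq N\ell+6$, this is at least $cT^3$ for some $c>0$ and all our large $N$. The points $x=(a,z)$ fill a set of positive volume, and $T$ runs through a unit interval as $b$ varies. This proves Theorem~3. \qed

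\begin{thebibliography}{99}

\bibitem{AK} D.~V.~Anosov, A.~B.~Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem{AKh} V.~I.~Arnold, B.~A.~Khesin, \emph{Topological methods in hydrodynamics}, Applied Mathematical Sciences 125, Springer, 1998.

\bibitem{B} S.~Baader, \emph{Asymptotic link invariants for ergodic vector fields}, arXiv:0803.0898; published as \emph{Asymptotic concordance invariants for ergodic vector fields}, Comment. Math. Helv. \textbf{86} (2011), 1--12. We refer to the arXiv text.

\bibitem{BM} S.~Baader, J.~March\'e, \emph{Asymptotic Vassiliev invariants for vector fields}, arXiv:0810.3870.

\bibitem{CY} G.~Comte, Y.~Yomdin, \emph{Rotation of trajectories of Lipschitz vector fields}, arXiv:math/0609598.

\bibitem{EWW} T.~Ekholm, B.~White, D.~Wienholtz, \emph{Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$}, Ann. of Math. \textbf{155} (2002), 209--234.

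\bibitem{FF} H.~Federer, W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{FH} M.~H.~Freedman, Z.-X.~He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. \textbf{134} (1991), 189--229.

\bibitem{Ga} A.~M.~Gabrielov, \emph{Projections of semi-analytic sets}, Funct. Anal. Appl. \textbf{2} (1968), 282--291.

\bibitem{GG} J.-M.~Gambaudo, \'E.~Ghys, \emph{Signature asymptotique d'un champ de vecteurs en dimension~3}, Duke Math. J. \textbf{106} (2001), 41--79.

\bibitem{GLM} C.~McA.~Gordon, R.~A.~Litherland, K.~Murasugi, \emph{Signatures of covering links}, Canad. J. Math. \textbf{33} (1981), 381--394.

\bibitem{V} T.~Vogel, \emph{On the asymptotic linking number}, arXiv:math/0011159.

\end{thebibliography}

\end{document}
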